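\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Strong mixing of multivariate autoregressive processes with i.i.d.\ noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which strictly stationary autoregressive processes with i.i.d.\ noise are strongly mixing. The order, the dimension, the coefficients and the noise distribution are arbitrary, and causality is not assumed. Apart from a constraint at unit roots, the criterion is Cram\'er's condition for a finite linear form in the noise. When it holds and the noise has a moment of some positive order, the mixing rate is exponential. When it fails, every mixing coefficient takes the largest possible value. Absolute regularity is characterized as well. For ARMA equations the same results hold for the solution observed together with its noise.
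\end{abstract}

\section{Introduction}

Let $(Z_t)_{t\in\bZ}$ be an i.i.d.\ sequence in $\bR^d$, let $\Psi_1,\ldots,\Psi_p\in\bR^{m\times m}$ and $\Theta_0,\ldots,\Theta_q\in\bR^{m\times d}$, and consider a strictly stationary solution $Y$ of the ARMA$(p,q)$ equation
\begin{equation}\label{arma}
Y_t-\Psi_1Y_{t-1}-\cdots-\Psi_pY_{t-p}=\Theta_0Z_t+\cdots+\Theta_qZ_{t-q},\quad t\in\bZ.
\end{equation}
Write $P(z):={\rm Id}-\sum_{k=1}^p\Psi_kz^k$. For $\sigma$-algebras $\cA$ and $\cB$ let
$$\alpha(\cA,\cB):=\sup\{|\bP(F\cap G)-\bP(F)\bP(G)|:F\in\cA,\ G\in\cB\},$$
and let $\beta(\cA,\cB)$ be the total variation distance on $\cA\otimes\cB$ between the joint law and the product of its marginals. The values of these quantities for $\cA=\sigma(Y_t:t\le0)$ and $\cB=\sigma(Y_t:t\ge n)$ are denoted by $\alpha_Y(n)$ and $\beta_Y(n)$. They are at most $1/4$ and $1$, respectively. The process is {\it strongly mixing} if $\alpha_Y(n)\to0$, and {\it absolutely regular} if $\beta_Y(n)\to0$. The second property implies the first.

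Strong mixing, introduced by Rosenblatt~\cite{Ro}, is a standard hypothesis in the asymptotic theory of time series, and it has long been asked which linear models satisfy it. Sufficient conditions were given by Chanda~\cite{Ch}, Gorodetskii~\cite{Go}, Withers~\cite{Wi}, Pham and Tran~\cite{PT} and Mokkadem~\cite{Mo}, all of whom assume that the noise has a density. For the scalar equation
\begin{equation}\label{scalar}
Y_t=aY_{t-1}+Z_t
\end{equation}
with $|a|<1$, Athreya and Pantula~\cite{AP} showed that it is enough for one of the sums $\sum_{j<k}a^jZ_j$ to have an absolutely continuous component. In the other direction, Andrews~\cite{An} proved that strong mixing fails for Bernoulli noise and $0<a\le1/2$. We know of no condition that is both necessary and sufficient, even for \eqref{scalar}, and of no positive result for \eqref{scalar} when all of these sums are singular.

In this paper the question is settled for all autoregressions. For \eqref{scalar} with $|a|\ne0,1$ and non-degenerate noise with characteristic function $\varphi$, the answer is that $Y$ is strongly mixing if and only if
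\begin{equation}\label{scalarC}
\limsup_{|\zeta|\to\infty}|\varphi(\zeta)\varphi(a\zeta)\cdots\varphi(a^{k-1}\zeta)|<1\quad\mbox{for some }k\in\bN.
\end{equation}
The condition of Athreya and Pantula turns out to characterize absolute regularity. It is strictly stronger than \eqref{scalarC}: for $a=1/3$ and Cantor distributed noise, $\alpha_Y(n)$ decays exponentially while $\beta_Y(n)=1$ for all $n$.

Our preliminary reduction follows the solution of the existence problem for \eqref{arma} by Brockwell, Lindner and Vollenbr\"oker~\cite{BLV}; see \cite{Sp,Dr} for related existence results. They pass to a first order equation and split it according to the moduli of the eigenvalues. They then exploit the fact that stationarity limits the accumulation of independent noise terms. In their argument it is the size of the partial sums that is limited, and comparison with a second copy of the noise forces degeneracy at unit roots. There is a loose parallel here, where stationarity limits the information which the present state carries about the latest noise term. Comparing two values of that term then produces translations which almost preserve the stationary law, and these force the law to have full dimension.

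Two further ideas come from the theory of self-similar measures. The study of entropy across scales follows Hochman~\cite{Ho}, and uses an inequality of the type found by Kaimanovich and Vershik~\cite{KV}. The splitting of an infinite convolution into a factor of full dimension and a factor with power Fourier decay is due to Shmerkin~\cite{Sh}; see also \cite{SS}.

Section~\ref{S2} contains the statements. Theorem~\ref{T1} treats first order equations, Theorem~\ref{T2} treats \eqref{arma}, and Theorem~\ref{T3} is a result on absolute continuity on which both depend. Theorems~\ref{T3}, \ref{T1} and \ref{T2} are proved in Sections~\ref{S3}, \ref{S4} and \ref{S5}, in this order. Consequences and examples are collected in Section~\ref{S6}.

We write $\|\cdot\|$ for the Euclidean norm and the associated matrix norm, $B_r$ for the closed ball of radius $r$ about $0$, $|F|$ for Lebesgue measure, and $Q:=[0,1)^m$. The characteristic function of a measure $\mu$ is $\widehat\mu$, and $\gamma_r$ is the $N(0,r^2{\rm Id})$ law or its density. Total variation distance is the supremum of the differences over all events. The letters $c$ and $C$ denote positive constants which may change from line to line.

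\section{Main results}\label{S2}

We begin with the first order equation
\begin{equation}\label{ar1}
X_t=AX_{t-1}+\Theta Z_t,\quad t\in\bZ,
\end{equation}
where $A\in\bR^{m\times m}$ and $\Theta\in\bR^{m\times d}$. Decompose $\bR^m=E_0\oplus E_s\oplus E_c\oplus E_u$ into the real spectral subspaces of $A$ belonging to eigenvalues of modulus $0$, in $(0,1)$, equal to $1$, and greater than $1$. Let $\Pi_c$ and $\Pi$ be the spectral projections onto $E_c$ and $E_s\oplus E_u$. Let $L$ be the smallest $A$-invariant subspace which almost surely contains $\Pi\Theta(Z_1-Z_0)$. Each of the sums
$$S_k:=\sum_{j=0}^{k-1}A^j\Pi\Theta Z_j,\quad k\in\bN,$$
lies almost surely in a fixed translate of $L$. We shall need two conditions.
\begin{enumerate}
\item[(C)] For some $k$, $\ \limsup_{\zeta\in L,\,\|\zeta\|\to\infty}|\bE e^{i\zeta\cdot S_k}|<1$.
\item[(N)] For some $k$, the law of $S_k$ has a non-zero absolutely continuous component with respect to Lebesgue measure on that translate of $L$.
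\end{enumerate}
Both are regarded as satisfied if $L=\{0\}$. By the Riemann--Lebesgue lemma, (N) implies (C). A law $\nu$ on $\bR^m$ is said to satisfy {\it Cram\'er's condition} if $\limsup_{\|\zeta\|\to\infty}|\widehat\nu(\zeta)|<1$.

\begin{theorem}\label{T1}{\rm [Mixing of AR$(1)$ processes]}\\
Let $X$ be a strictly stationary solution of \eqref{ar1}. If $\Pi_cX_0$ is not almost surely constant, then $X$ is not strongly mixing. If $\Pi_cX_0$ is almost surely constant, then the following hold.
\begin{enumerate}
\item[(i)] $X$ is strongly mixing if and only if {\rm (C)} holds. In that case
\begin{equation}\label{rate}
\alpha_X(n)\le C\left(e^{-cn}+\bP(\|\Pi X_0\|>e^{cn})\right),\quad n\in\bN,
\end{equation}
and $\alpha_X(n)$ decays exponentially if $\bE\|Z_0\|^\delta<\infty$ for some $\delta>0$. If {\rm (C)} fails, then $\alpha_X(n)=1/4$ for all $n$.
\item[(ii)] $X$ is absolutely regular if and only if {\rm (N)} holds. If {\rm (N)} fails, then $\beta_X(n)=1$ for all $n$.
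\end{enumerate}
Statements (i) and (ii) remain true for the process $(X_t,Z_t)_{t\in\bZ}$.
\end{theorem}

For the general equation, put
$$\Phi:=\begin{pmatrix}\Psi_1&\cdots&\Psi_{p-1}&\Psi_p\\ {\rm Id}&&0&0\\ &\ddots&&\vdots\\ 0&&{\rm Id}&0\end{pmatrix},\quad
\underline\Theta_k:=\begin{pmatrix}\Theta_k\\0\\ \vdots\\0\end{pmatrix},\quad
\underline Y_t:=\begin{pmatrix}Y_t\\Y_{t-1}\\ \vdots\\Y_{t-p+1}\end{pmatrix},$$
and define
\begin{equation}\label{state}
M_j:=\sum_{k=0}^j\Phi^{j-k}\underline\Theta_k\quad(0\le j\le q),\qquad X_t:=\underline Y_{t+q}-\sum_{j=0}^{q-1}M_jZ_{t+q-j}.
\end{equation}
The matrix $M_q$ is the one which governs existence in \cite{BLV}.

\begin{theorem}\label{T2}{\rm [Mixing of AR$(p)$ and ARMA$(p,q)$ processes]}\\
Let $(Y_t,Z_t)_{t\in\bZ}$ be strictly stationary and satisfy \eqref{arma}. Define $X$ by \eqref{state}, and define $\Pi_c$, {\rm (C)} and {\rm (N)} with $A=\Phi$ and $\Theta=M_q$. Then $(Y_t,Z_t)_{t\in\bZ}$ is strongly mixing if and only if $\Pi_cX_0$ is almost surely constant and {\rm (C)} holds. It is absolutely regular if and only if $\Pi_cX_0$ is almost surely constant and {\rm (N)} holds. The assertions of Theorem~\ref{T1} on the rate and on the values $1/4$ and $1$ carry over.

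If $q=0$, all of this holds for every strictly stationary solution $Y$ itself in place of $(Y,Z)$.
\end{theorem}

The requirement on $\Pi_cX_0$ is void when $\det P(z)$ has no zero on the unit circle, because then $E_c=\{0\}$. The main step towards both theorems is to show that Cram\'er's condition on the noise makes the stationary law absolutely continuous, however strong the contraction is.

\begin{theorem}\label{T3}{\rm [Absolute continuity]}\\
Let $D\in\bR^{m\times m}$ be invertible with spectral radius less than $1$. Let $\xi_0,\xi_1,\ldots$ be i.i.d.\ with a law satisfying Cram\'er's condition and $\bE\log^+\|\xi_0\|<\infty$. Then there are $C,\delta>0$ such that the law $\pi$ of $\sum_{j\ge0}D^j\xi_j$ satisfies $\pi(F)\le C|F|^\delta$ for all Borel sets $F$. In particular, $\pi$ has a density $p$, and $\pi(p>M)\le CM^{-\delta}$ for all $M>0$.
\end{theorem}

\section{Proof of Theorem~\ref{T3}}\label{S3}

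After a linear change of coordinates we may assume that $\|D\|<1$. Put $\Delta:=|\det D|$ and let $\nu$ be the law of $\xi_0$. Cram\'er's condition has two elementary consequences. First,
\begin{equation}\label{rho}
\sup_{\|\zeta\|\ge1}|\widehat\nu(\zeta)|\le\rho\quad\mbox{for some }\rho\in(0,1),
\end{equation}
since $|\widehat\nu(\zeta)|=1$ would imply $|\widehat\nu(j\zeta)|=1$ for all $j\in\bZ$. Second, $\nu$ is not carried by countably many translates of a proper subspace. Otherwise some projection $\zeta\cdot\xi_0$ would be discrete, and its characteristic function would be almost periodic.

\subsection{The concentration of the partial sums}

The following lemma says that, up to a set of small probability, the partial sums are spread almost as evenly as Lebesgue measure down to the scale $D^n$.

\begin{lemma}\label{flat}
Let $D$ be invertible with $\|D\|<1$, and suppose that $\nu$ is not carried by countably many translates of a proper subspace. For every $\eps>0$ there are $c,C>0$ such that, for all $n$, the law of $\sum_{j<n}D^j\xi_j$ is a sum $\sigma_n'+\sigma_n''$ of two non-negative measures with
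$$\sup_x\sigma_n'(x+D^nQ)\le Ce^{\eps n}\Delta^n,\qquad\sigma_n''(\bR^m)\le Ce^{-cn}.$$
\end{lemma}

\begin{proof}
We write $h$, $H$ and $I$ for differential entropy, Shannon entropy and mutual information. Besides the chain rule and the data processing inequality, we use that relative entropy is jointly lower semicontinuous under weak convergence on a Polish space (\cite{DE}, Lemma~1.4.3).

Write $\xi_j=\ell_j+\eta_j$ with $\ell_j\in\bZ^m$ and $\eta_j\in Q$. Put $\ell:=(\ell_j)_{j\ge0}$ and $W:=\sum_{j\ge0}D^j\eta_j$. This series and all its partial sums are bounded in norm by $R:=\sqrt m/(1-\|D\|)$. Define $(W',\ell')$ in the same way from $\xi_1,\xi_2,\ldots$. Then $W=\eta_0+DW'$, and $(W',\ell')$ is a copy of $(W,\ell)$ which is independent of $\xi_0$. Let $G,G',G''$ be uniform on $Q$ and independent of each other and of the $\xi_j$. Set
$$h_n:=h(W+D^nG\mid\ell),\qquad\mbox{so that}\quad n\log\Delta\le h_n\le C.$$
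The first three steps show that $h_n/n\to0$.

\medskip\noindent{\it Step 1: $W$ carries finite information about $\eta_0$.}
Since $W+D^{n+1}G=\eta_0+D(W'+D^nG)$,
$$I(\eta_0;W+D^{n+1}G\mid\ell)=h_{n+1}-h_n-\log\Delta.$$
The right hand sides telescope and $h_n\le C$, so the left hand side has a finite lower limit. Fix $k\in\bZ^m$ with $\bP(\ell_0=k)>0$. As $\ell'$ is independent of $\xi_0$, the quantity $I(\eta_0;(W+D^{n+1}G,\ell')\mid\ell_0=k)$ also has a finite lower limit. Lower semicontinuity gives
$$I(\eta_0;(W,\ell')\mid\ell_0=k)<\infty.$$
Hence there is a probability measure $\lambda_k$ such that, for almost every value $y$ of $\eta_0$ given $\ell_0=k$, the law of $(y+DW',\ell')$ is absolutely continuous with respect to $\lambda_k$.

\medskip\noindent{\it Step 2: almost invariant translations are dense.}
Let $\tau(v)$ be the total variation distance between the laws of $(W+v,\ell)$ and $(W,\ell)$. The function $\tau$ is even and subadditive. Also $\tau(Dv)\le\tau(v)$, because $W+Dv=\eta_0+D(W'+v)$. Thus $\tau_\infty(v):=\lim_n\tau(D^nv)$ exists, is even and subadditive, and satisfies $\tau_\infty(Dv)=\tau_\infty(v)\le\tau(v)$. Put
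$$\Lambda:=\bigcap_{a>0}\overline{\{v:\tau_\infty(v)<a\}}.$$
This is a closed subgroup of $\bR^m$ with $D\Lambda=\Lambda$. Its identity component $\Lambda^\circ$ is a subspace, is open in $\Lambda$, and satisfies $D\Lambda^\circ=\Lambda^\circ$. If $v\in\Lambda$, then $D^nv\to0$, so $D^nv\in\Lambda^\circ$ for large $n$ and $v\in\Lambda^\circ$. Therefore $\Lambda$ is a subspace.

We claim that $\Lambda=\bR^m$. Suppose not, and let $a>0$. The space $L^1(\lambda_k)$ is separable. Hence the values $y$ of Step~1 can be divided into countably many classes such that, for $y,y'$ in one class, the laws of $(y+DW',\ell')$ and $(y'+DW',\ell')$ are at distance less than $a$. For such a pair,
$$\tau_\infty(y-y')\le\tau(D^{-1}(y-y'))<a.$$
If every class, for every $k$, were contained in a translate of $\Lambda$, then $\nu$ would be carried by countably many such translates. So there is $v\notin\Lambda$ with $\tau_\infty(v)<a$.

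Choose $j\in\bZ$ with $1\le{\rm dist}(D^jv,\Lambda)\le\|D^{-1}\|$. By the definition of $\Lambda$ there is $v'$ with $\tau_\infty(v')<a$ within distance $1/2$ of the orthogonal projection of $D^jv$ onto $\Lambda$. Then $w:=D^jv-v'$ satisfies
$$\tau_\infty(w)<2a,\qquad\|w\|\le\|D^{-1}\|+1/2,\qquad{\rm dist}(w,\Lambda)\ge1/2.$$
As $a\to0$ these vectors have an accumulation point. It belongs to $\Lambda$ and is at distance at least $1/2$ from $\Lambda$, a contradiction.

\medskip\noindent{\it Step 3: $h_n/n\to0$.}
Fix $K\in\bN$. The vector $V_0:=D^K\lfloor D^{-K}G''\rfloor$, with integer parts taken coordinatewise, has finitely many values $v_1,\ldots,v_N$, and the density of $V_0+D^KG$ is at most $1$. Let $a:=1/\log(N+1)$. By Step~2 there are points $v_i'$ with $\tau_\infty(v_i')<a$ such that all coordinates of $D^{-K}(v_i'-v_i)$ are less than $1/2$ in modulus. Let $V:=v_i'$ on $\{V_0=v_i\}$ and put $U:=V+D^KG$.

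The density of $U$ is at most $2^m$, and $U$ lies in a ball whose radius does not depend on $K$. Hence
$$I(G';U+G')=h(U+G')-h(U)\le C_1$$
with $C_1$ independent of $K$. By data processing,
\begin{align*}
h(W+D^nU\mid\ell)&=h(W+D^nU+D^nG'\mid\ell)-I(G';W+D^n(U+G')\mid\ell)\\
&\ge h_n-C_1.
\end{align*}
On the other hand, with $T:=(W+D^nV,\ell)$,
$$h(W+D^nU\mid\ell)-h_{n+K}=I(V;W+D^nV+D^{n+K}G\mid\ell)\le I(V;T).$$
For large $n$ we have $\tau(D^nv_i')<a$ for all $i$. We can then couple $T$ with a copy $T'$ of $(W,\ell)$ which is independent of $V$, in such a way that $\bP(T\ne T')<a$. Revealing successively $T'$, the indicator of $\{T\ne T'\}$, and $T$, we obtain $I(V;T)\le\log2+a\log N\le2$. Thus $h_{n+K}\ge h_n-C_1-2$ for all large $n$, and $\liminf h_n/n\ge-(C_1+2)/K$. Since $K$ is arbitrary and $h_n\le C$, it follows that $h_n/n\to0$.

\medskip\noindent{\it Step 4: independent blocks.}
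For $J\in\bN$, call the sets $D^J(k+Q)$, $k\in\bZ^m$, cells. Let $W_J:=\sum_{j<J}D^j\eta_j$, let $\mathcal C_J$ be the cell containing $W_J$, and let $P_J$ be the conditional probability of this cell given $\ell$. Note that $P_J$ is a function of $\xi_0,\ldots,\xi_{J-1}$. Given $\mathcal C_J$, the vector $W+D^JG$ lies in a set of volume at most $C\Delta^J$. Hence $h_J\le H(\mathcal C_J\mid\ell)+\log(C\Delta^J)$, which means that $T_J:=\log(P_J/\Delta^J)$ satisfies $\bE T_J\le C-h_J$. At most $C\Delta^{-J}$ cells meet $B_R$, so $\bP(T_J<-s)\le Ce^{-s}$ and $\bE T_J^-\le C$. Therefore $\bE T_J^+=o(J)$.

There is a constant $C_2$, independent of $J$, such that every translate of $D^JB_{R+\sqrt m}$ is covered by $C_2$ cells. Given $\eps\in(0,1/2)$, fix $J$ so large that $\bP(T_J>\eps J)\le\eps$ and $2C_2\le e^{\eps J}$. Divide $\xi_0,\ldots,\xi_{NJ-1}$ into $N$ consecutive blocks of length $J$. Let $w_i$ be the value of $W_J$ computed from block $i$, $0\le i<N$, and call a block bad if its value of $T_J$ exceeds $\eps J$. Let $\sigma_{NJ}'$ be the law of $\sum_{j<NJ}D^j\xi_j$ restricted to the event that at most $2\eps N$ blocks are bad. By Hoeffding's inequality the remaining mass is at most $e^{-2\eps^2N}$.

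Condition on $\ell$. The $w_i$ are then independent, and $\sum_{j<NJ}D^j\xi_j$ is a translate of $\sum_iD^{iJ}w_i$. If the latter sum lies in $x+D^{NJ}Q$, then each $w_i$ lies in a translate of $D^JB_{R+\sqrt m}$ which is determined by $x$ and $w_0,\ldots,w_{i-1}$. The probability that $w_i$ lies in a given such translate and that block $i$ is not bad is at most $C_2e^{\eps J}\Delta^J$. For bad blocks we use the trivial bound $1$. Summing over the at most $2^N$ possible sets of bad blocks and averaging over $\ell$ gives
$$\sigma_{NJ}'(x+D^{NJ}Q)\le(2C_2)^Ne^{\eps JN}\Delta^{(1-2\eps)JN}\le e^{2\eps(1+\log(1/\Delta))JN}\Delta^{JN}.$$
As $\eps$ is arbitrary, this proves the lemma for multiples of $J$. For other $n$, convolve with the law of the remaining terms, of which there are fewer than $J$.
\end{proof}

\subsection{The absolute continuity of the limit}

Write $\pi=\mu_1*\mu_2$, where $\mu_1$ and $\mu_2$ are the laws of the sums over even and odd $j$. We have $\|(D^T)^j\zeta\|\ge1$ for $j\le\log\|\zeta\|/\log\|D^{-1}\|$. Hence \eqref{rho} gives $|\widehat\mu_2(\zeta)|\le C\|\zeta\|^{-\kappa}$ for some $\kappa\in(0,1]$. Let $r\in(0,1]$ and $\omega_r:=\mu_2-\mu_2*\gamma_r$. Since $1-\widehat\gamma_r(\zeta)\le(r\|\zeta\|)^\kappa$, we get $\sup|\widehat\omega_r|\le Cr^\kappa$.

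Apply Lemma~\ref{flat} to $D^2$, with a small enough $\eps$ and the least $n\in\bN$ such that $\|D^2\|^n\le r$. A ball of radius $r$ is covered by translates of $D^{2n}Q$ of total volume at most $Cr^m$. We therefore obtain $\mu_1=\mu'+\mu''$ with
$$\sup_x\mu'(x+B_r)\le Cr^{m-\kappa},\qquad\mu''(\bR^m)\le Cr^c.$$
It follows that $\|\mu'*\gamma_r\|_2^2\le\|\mu'*\gamma_r\|_\infty\le Cr^{-\kappa}$.

Let $f:\bR^m\to[0,1]$ be continuous with compact support and $0<\|f\|_1\le1$, so that $\|f\|_2\le1$. Since $\pi*\gamma_r-\pi*\gamma_{\sqrt2r}=\mu_1*\gamma_r*\omega_r$, Plancherel's theorem yields
$$\left|\int f\,d(\pi*\gamma_r-\pi*\gamma_{\sqrt2r})\right|\le2\mu''(\bR^m)+\|\mu'*\gamma_r\|_2\sup|\widehat\omega_r|\le Cr^c.$$
Summing these estimates over the scales $2^{-j/2}r$, $j\ge1$, we find that
$$\int f\,d\pi\le\int f\,d(\pi*\gamma_r)+Cr^c\le Cr^{-m}\|f\|_1+Cr^c.$$
The choice $r=\|f\|_1^{1/(m+1)}$ gives $\int f\,d\pi\le C\|f\|_1^\delta$. By regularity, $\pi(F)\le C|F|^\delta$ for all Borel sets $F$. The last assertion of the theorem follows from $|\{p>M\}|\le1/M$. \qed

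\section{Proof of Theorem~\ref{T1}}\label{S4}

We use the following facts from \cite{BLV}, Theorem~2.1 (numbering of the arXiv version). If \eqref{ar1} has a strictly stationary solution $X$, then $\Pi_c\Theta Z_0$ is almost surely constant and $\bE\log^+\|\Pi\Theta Z_0\|<\infty$. The component of $X_t$ in $E_0$ is a linear function of $Z_t,\ldots,Z_{t-m+1}$. Its components in $E_s$ and $E_u$ are the almost surely convergent series
\begin{equation}\label{UV}
U_t=\sum_{j\ge0}D_1^j\xi^1_{t-j},\qquad V_t=-\sum_{j\ge1}D_2^j\xi^2_{t+j}.
\end{equation}
Here $D_1:=A|_{E_s}$, $D_2:=(A|_{E_u})^{-1}$ and $\xi_t=(\xi_t^1,\xi_t^2):=\Pi\Theta Z_t$.

Since $A$ is invertible on $E_c$, all the vectors $\Pi_cX_t$ generate the same $\sigma$-algebra up to null sets. If it is not trivial, then $\alpha_X(n)$ is bounded away from zero. So assume from now on that $\Pi_cX_0$ is constant. Put $\alpha(n):=\alpha(\sigma(\Pi X_0),\sigma(\Pi X_n))$ and define $\beta(n)$ likewise.

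\begin{lemma}\label{markov}
The sequence $\alpha(n)$ is non-increasing, $\alpha(n)=\alpha_{\Pi X}(n)\le\alpha_X(n)$, and $\alpha_X(n+m)\le\alpha_{(X,Z)}(n+m)\le\alpha(n)$ for all $n\in\bN$. The same holds for $\beta$.
\end{lemma}

\begin{proof}
Let $\cP:=\sigma(V_0,Z_t:t\le0)$ and $\cF_n:=\sigma(U_n,Z_t:t>n)$. The $\sigma$-algebras $\cF_n$ decrease. The pair $(X_t,Z_t)$ is $\cP$-measurable for $t\le0$ and $\cF_n$-measurable for $t\ge n+m$, and $\Pi X_t$ is $\cF_n$-measurable for $t\ge n$. For each $s$, the vector $U_s$ is a function of $(Z_t)_{t\le s}$ and $V_s$ is a function of $(Z_t)_{t>s}$. These two families are therefore conditionally independent given $\Pi X_s$. Using this for $s=0$ and then for $s=n$, we obtain
$$\bP(F\cap G)=\bE\left[\bP(F\mid\Pi X_0)\,\bP(G\mid\Pi X_n)\right],\quad F\in\cP,\ G\in\cF_n.$$
Thus the joint law on $\cP\otimes\cF_n$ arises from that of $(\Pi X_0,\Pi X_n)$ by applying a Markov kernel to each coordinate. This cannot increase $\alpha$ or $\beta$. Hence $\alpha(\cP,\cF_n)=\alpha(n)$ and $\beta(\cP,\cF_n)=\beta(n)$, and the lemma follows.
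\end{proof}

It remains to study $\alpha(n)$ and $\beta(n)$. Both vanish if $L=\{0\}$, so suppose that $L\ne\{0\}$. As ${\rm Id}-A$ is invertible on $E_s\oplus E_u$, we can subtract constants from $\xi_t$ and $\Pi X_t$ so that both take values in $L$. We now replace $\bR^m$ by $L=(L\cap E_s)\oplus(L\cap E_u)$, and write $X_t$ for $(U_t,V_t)$. In suitable coordinates,
$$\bR^m=\bR^{m_1}\times\bR^{m_2},\qquad A={\rm diag}(D_1,D_2^{-1}),\qquad a:=\max_i\|D_i\|<1.$$
Put $b:=\max_i\|D_i^{-1}\|$. If $m_1$ or $m_2$ is zero, the corresponding variables are omitted below. By the definition of $L$ and the Cayley--Hamilton theorem, no affine hyperplane carries the law of $S_m$.

\subsection{The necessity of condition (C)}

We start with two observations.

\begin{lemma}\label{quarter}
Let $F_l$ and $G_l$ be random variables on the unit circle, measurable with respect to $\cA$ and $\cB$, respectively. If $F_l-G_l\to0$ in probability and $G_l$ converges in distribution to a law without atoms, then $\alpha(\cA,\cB)=1/4$.
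\end{lemma}

\begin{proof}
Take an arc $\mathcal I$ to which the limit law gives mass $1/2$. The probabilities of $\{F_l\in\mathcal I\}$, of $\{G_l\in\mathcal I\}$ and of their intersection all tend to $1/2$.
\end{proof}

\begin{lemma}\label{atoms}
For non-zero $\zeta$ of the appropriate dimension, the laws of $\zeta\cdot U_0$ and $\zeta\cdot V_0$ have no atoms.
\end{lemma}

\begin{proof}
We have $U_0=\sum_{i\ge0}D_1^{mi}T_i$, where the $T_i$ are independent copies of the first component of $S_m$. The supremum $q_0$ of $\bP(T_0\in\mathcal H)$ over all affine hyperplanes $\mathcal H$ is less than $1$, since otherwise a limit of hyperplanes would carry $T_0$. So all atoms of $\zeta\cdot D_1^{mi}T_i$ have mass at most $q_0$. By the Kolmogorov--Rogozin inequality (\cite{Pe}, Chapter~III), the atoms of a sum of $N$ such terms have mass at most $C(N(1-q_0))^{-1/2}$. Adding the other terms does not increase this bound, and $N$ is arbitrary. The proof for $V_0$ is the same.
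\end{proof}

Suppose that (C) fails, and fix $n$. The vector $X_n-A^nX_0$ has the law of $S_n$. Hence there are $\zeta_l=(\zeta_l^1,\zeta_l^2)$ with $\|\zeta_l\|\to\infty$ and constants $c_l$ of modulus one such that
$$e^{i\zeta_l\cdot X_n}-c_le^{i\zeta_l\cdot A^nX_0}\to0\quad\mbox{in }L^2.$$
We pass to subsequences as needed. Assume that $\|\zeta_l^1\|\to\infty$; the case $\|\zeta_l^2\|\to\infty$ is symmetric. Choose $j_l\ge0$ such that $(D_1^T)^{j_l}\zeta_l^1$ has norm in $[1,b]$ and converges to some $\zeta\ne0$. By \eqref{UV}, $\zeta_l\cdot X_n$ is the sum of $((D_1^T)^{j_l}\zeta_l^1)\cdot U_{n-j_l}$ and an independent variable. So $e^{i\zeta_l\cdot X_n}$ converges in distribution to a convolution, on the circle, of which one factor is the law of $e^{i\zeta\cdot U_0}$. This limit has no atoms by Lemma~\ref{atoms}, and Lemma~\ref{quarter} gives $\alpha(n)=1/4$.

\subsection{The sufficiency of condition (C)}\label{suff}

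Suppose that (C) holds for some $k$. The process $(X_{kt})_{t\in\bZ}$ solves a first order equation with matrix $A^k$ and noise distributed as $S_k$. Since $\alpha(n)$ is monotone, we may assume that $k=1$ and that $n=3N$. Then the law $\nu$ of $\xi_0$ satisfies \eqref{rho}. The laws of $\xi_0^1$ and $-D_2\xi_0^2$ also satisfy Cram\'er's condition, so Theorem~\ref{T3} applies to $U_0$ and $V_0$. Denote their densities by $p_1$ and $p_2$. Set
$$\kappa:=\min\Big\{1,\frac{\log(1/\rho)}{3\log b}\Big\},\qquad\theta:=\min\Big\{\frac{\log(1/a)}5,\frac{\log(1/\rho)}3\Big\},\qquad\eps:=\frac{\theta\kappa}{4m+4},$$
and let $r:=e^{-\theta n}$ and $M:=e^{\eps n}$.

For Borel functions $f,g:\bR^m\to[0,1]$, let $f_r$ be the convolution of $f(u,v)$ with $\gamma_r$ in the variable $u$. Let $g_r$ be the convolution of $g(u,v)$ with $\gamma_r$ in the variable $v$. We shall show that, uniformly in $f$ and $g$,
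\begin{equation}\label{smooth}
|\bE g(X_0)f(X_n)-\bE g_r(X_0)f_r(X_n)|\le C\left(e^{-cn}+\bP(\|X_0\|>M/2)\right).
\end{equation}

\subsubsection{Splitting the noise into three parts.}

By \eqref{UV} we have $U_n=R^1+D_1^nU_0$ and $V_0=R^2+D_2^nV_n$, where
$$R=(R^1,R^2):=\sum_{t=1}^n(D_1^{n-t}\xi_t^1,\,-D_2^t\xi_t^2).$$
The vectors $U_0$, $V_n$ and $R$ are independent. The law of $R$ is $\mu=\mu_1*\mu_2*\mu_3$, where the factors are the laws of the sums over $t\equiv0$, $t\equiv1$ and $t\equiv2$ modulo $3$, respectively.

For $i=1,2$, Lemma~\ref{flat} with $D=D_i^3$ applies to the $i$th marginal of $\mu_i$. Multiplying $\mu_i$ by the Radon--Nikodym derivatives of the two parts of that marginal, we obtain $\mu_i=\mu_i'+\mu_i''$ with $\mu_i''(\bR^m)\le Ce^{-cn}$ and
\begin{equation}\label{marg}
\sup_y\mu_i'\{x:x^i\in y+D_i^nB_M\}\le Ce^{\eps n}M^m|\det D_i|^n.
\end{equation}

The function $\widehat\mu_3(\zeta)$ is a product of $N$ values of $\widehat\nu$. The argument of the factor with index $t$ has norm at least $\max\{b^{t-n}\|\zeta^1\|,b^{-t}\|\zeta^2\|\}$. So at least $\min\{N,\log\|\zeta\|/(3\log b)-C\}$ of the factors are bounded by $\rho$, and $|\widehat\mu_3(\zeta)|\le C\|\zeta\|^{-\kappa}+\rho^N$. As $\rho^N\le r^\kappa$, the signed measure $\omega:=\mu_3-\mu_3*\gamma_r$ satisfies
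\begin{equation}\label{omega}
\sup|\widehat\omega|\le Cr^\kappa.
\end{equation}

\subsubsection{Proof of the smoothing estimate.}

Define
$$K(x):=\iint g(u,x^2+D_2^nv)\,f(x^1+D_1^nu,v)\,p_1(u)p_2(v)\,du\,dv,\quad x=(x^1,x^2).$$
The two expectations in \eqref{smooth} are $\int K\,d\mu$ and $\int K\,d(\mu*\gamma_r)$. Multiplying $f$ and $g$ by the indicator of $B_M$ changes each of them by at most $2\bP(\|X_0\|>M/2)+Cr$. We may therefore assume that $f$ and $g$ vanish outside $B_M$.

The difference of the two expectations is $\int K\,d(\mu_1*\mu_2*\omega)$. In this integral replace $\mu_i$ by $\mu_i'$, and replace $p_i$ by $\widetilde p_i:=p_i\mathbf 1_{\{p_i\le M\}}$. By Theorem~\ref{T3} the error is at most $Ce^{-cn}+CM^{-\delta}$. After this change $K$ is the convolution $G*F$ of
\begin{align*}
G(x^1,x^2)&:=|\det D_1|^{-n}\,g(-D_1^{-n}x^1,x^2)\,\widetilde p_1(-D_1^{-n}x^1),\\
F(x^1,x^2)&:=|\det D_2|^{-n}\,f(x^1,-D_2^{-n}x^2)\,\widetilde p_2(-D_2^{-n}x^2).
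\end{align*}
These functions are bounded and have compact support. With $G_1(z):=\int G(z+x)\,\mu_1'(dx)$ and $F_2(z):=\int F(z+x)\,\mu_2'(dx)$, Plancherel's theorem gives
\begin{equation}\label{planch}
\left|\int(G*F)\,d(\mu_1'*\mu_2'*\omega)\right|\le\|G_1\|_2\,\|F_2\|_2\,\sup|\widehat\omega|.
\end{equation}
Now $\|G\|_2^2\le CM^{m+1}|\det D_1|^{-n}$, and $G(z+x)$ vanishes unless $x^1\in-z^1+D_1^nB_M$. By the Cauchy--Schwarz inequality and \eqref{marg},
$$\|G_1\|_2^2\le Ce^{\eps n}M^m|\det D_1|^n\,\|G\|_2^2\le Ce^{(2m+2)\eps n}.$$
The same bound holds for $\|F_2\|_2^2$. In view of \eqref{omega} and the choice of $\eps$, the right hand side of \eqref{planch} is at most $Ce^{-\theta\kappa n/2}$. This proves \eqref{smooth}.

\subsubsection{The mixing rate.}

Apply \eqref{smooth} to the pairs $(f,g)$, $(f,1)$ and $(1,g)$. This shows that the covariance of $g(X_0)$ and $f(X_n)$ differs from that of $g_r(X_0)$ and $f_r(X_n)$ by at most three times the right hand side of \eqref{smooth}.

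Let $s:=\lfloor n/2\rfloor$. The variables $g_r(U_0,V_0-D_2^sV_s)$ and $f_r(U_n-D_1^{n-s}U_s,V_n)$ are independent, since the first depends only on $(\xi_t)_{t\le s}$ and the second only on $(\xi_t)_{t>s}$. The functions $g_r$ and $f_r$ are $r^{-1}$-Lipschitz in $v$ and $u$, respectively. Hence these variables differ in $L^1$ from $g_r(X_0)$ and $f_r(X_n)$ by at most
$$\bP(\|X_0\|>M)+Ma^s/r,\qquad\mbox{where}\quad Ma^s/r\le Ca^{n/10}.$$
Taking indicator functions for $f$ and $g$, we conclude that
$$\alpha(n)\le C\left(e^{-cn}+\bP(\|X_0\|>e^{\eps n}/2)\right).$$
Together with Lemma~\ref{markov} this gives \eqref{rate}, after the constants are adjusted. If $\bE\|Z_0\|^\delta<\infty$, where we may take $\delta\le1$, then $\bE\|X_0\|^\delta<\infty$ by \eqref{UV}, and the bound is exponential. Part (i) is proved.

\subsection{The absolute regularity}

We use the zero--one law of Berbee~\cite{Be}, see also \cite{Br}. It states that for a strictly stationary process which is mixing in the ergodic-theoretic sense, the $\beta$-coefficients either tend to $0$ or are all equal to $1$. By \eqref{UV} our process is a factor of an i.i.d.\ sequence, so the law applies to $\beta(n)$.

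If (C) fails, then so does (N), and $\alpha(n)=1/4$ for all $n$. Hence $\beta(n)=1$ for all $n$.

Suppose that (C) holds. By Section~\ref{suff}, the independent vectors $U_0$ and $V_0$ have densities, so $X_0$ has a density $p$. The pair $(X_0,X_n)$ is an invertible linear image of the three independent vectors $U_0$, $V_n$ and $X_n-A^nX_0$. Its law therefore has a non-zero absolutely continuous component if and only if the law of $S_n$ has one. The law of $(X_0,X_n)$ is carried by the set $\{(x,y):p(x)p(y)>0\}$, on which the product of the marginals is equivalent to Lebesgue measure. Thus $\beta(n)<1$ if and only if $S_n$ has a non-zero absolutely continuous component. The zero--one law and Lemma~\ref{markov} now give (ii). \qed

\section{Proof of Theorem~\ref{T2}}\label{S5}

Equation \eqref{arma} gives $\underline Y_t=\Phi\underline Y_{t-1}+\sum_{k=0}^q\underline\Theta_kZ_{t-k}$. Since $M_0=\underline\Theta_0$ and $M_j-\Phi M_{j-1}=\underline\Theta_j$, it follows from \eqref{state} that
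$$X_t-\Phi X_{t-1}=(\underline\Theta_q+\Phi M_{q-1})Z_t=M_qZ_t,$$
where $M_{-1}:=0$. So $X$ is a strictly stationary solution of \eqref{ar1} with $A=\Phi$ and $\Theta=M_q$.

By \eqref{state}, each of $(X_t,Z_t)$ and $(Y_t,Z_t)$ is a function of the values of the other process at times within distance $p+q$ of $t$. With $w:=2(p+q)$, therefore,
$$\alpha_{(Y,Z)}(n+w)\le\alpha_{(X,Z)}(n),\qquad\alpha_{(X,Z)}(n+w)\le\alpha_{(Y,Z)}(n),$$
and likewise for $\beta$. All assertions about $(Y,Z)$ now follow from Theorem~\ref{T1}. If $q=0$, then $X=\underline Y$, and the same inequalities hold between the coefficients of $X$ and $Y$ alone. \qed

\section{Discussion and consequences of the results}\label{S6}

The first consequence is that the density assumed in the classical results can be replaced by Cram\'er's condition, for causal and non-causal equations alike.

\begin{corollary}\label{cor}
Suppose that $\det P(z)\ne0$ for $|z|=1$, that $\bE\log^+\|Z_0\|<\infty$, and that $Z_0$ satisfies Cram\'er's condition. Then the strictly stationary solution of \eqref{arma} is strongly mixing. The rate is exponential if $\bE\|Z_0\|^\delta<\infty$ for some $\delta>0$.
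\end{corollary}

\begin{proof}
By \cite{BLV}, Theorem~2.2, the solution exists, is unique, and is jointly stationary with $Z$. Let $\varphi$ be the characteristic function of $Z_0$ and put $T_j:=(\Phi^j\Pi M_q)^T$. Then $\bE e^{i\zeta\cdot S_{mp}}=\prod_{j<mp}\varphi(T_j\zeta)$. The map $\zeta\mapsto(T_j\zeta)_{j<mp}$ is injective on $L$ by the Cayley--Hamilton theorem. Hence $\max_j\|T_j\zeta\|\to\infty$ as $\zeta\to\infty$ in $L$, and (C) holds. Now apply Theorem~\ref{T2}.
\end{proof}

The next two examples concern \eqref{scalar}. They show that singular continuous noise can fall on either side of the criterion.

\begin{remark}\rm
Let $Z_0=\sum_{j\ge1}e_j3^{-j}$ with independent fair signs $e_j$, so that $\varphi(\zeta)=\prod_{j\ge1}\cos(3^{-j}\zeta)$. For large $|\zeta|$, one of the numbers $3^{-j}|\zeta|$ lies in $[\pi/4,3\pi/4]$, and so $|\varphi(\zeta)|\le2^{-1/2}$. The solution of \eqref{scalar} is therefore strongly mixing at an exponential rate for every $a$ with $|a|\ne1$.

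Now take $a=1/3$. For $l\ge k$, the characteristic function of $S_k$ at $3^l\pi$ has modulus $\prod_{j\ge1}\cos^k(3^{-j}\pi)>0$. Thus $S_k$ is not absolutely continuous, and it is singular by the law of pure types~\cite{JW}. Consequently $\beta_Y(n)=1$ for all $n$, although $Y_0$ has a density by Theorem~\ref{T3}.
\end{remark}

\begin{remark}\rm
Let $Z_0=\sum_{j\ge1}e_j2^{-j!}$ with independent $e_j$, uniform on $\{0,1\}$. This law has no atoms. Fix $a$ with $|a|\ne0,1$ and $k\in\bN$, and put $N_l:=l2^{l!}$. By Dirichlet's theorem there is an integer $s_l\in[1,N_l^k]$ such that $s_la^j$ is within $1/N_l$ of an integer for all $j<k$. Let $\zeta_l:=2\pi s_l2^{l!}$. The first $l$ terms of $Z_0$ contribute to $\zeta_la^jZ_0$ a number within $2\pi/l$ of $2\pi\bZ$. The other terms contribute $O(N_l^k2^{l!-(l+1)!})$, which tends to $0$. Hence \eqref{scalarC} fails, and $\alpha_Y(n)=1/4$ for all $n$.
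\end{remark}

For $q\ge1$, Theorem~\ref{T2} is a statement about the pair $(Y,Z)$. Its conditions are then sufficient for the mixing of $Y$ alone, but we have not found necessary and sufficient conditions for $Y$ alone in that case. For discrete noise, however, the conclusion of Andrews~\cite{An} extends to $Y$ alone for all orders and coefficients.

\begin{proposition}
Let $Y$ be a strictly stationary solution of \eqref{arma} with discrete noise, and suppose that some coordinate of $Y_0$ has a law without atoms. Then $\alpha_Y(n)=1/4$ for all $n$.
\end{proposition}

\begin{proof}
Choose $\zeta$ such that $\zeta\cdot\underline Y_0$ has no atoms, and fix $n$. The variable $T:=\zeta\cdot(\underline Y_n-\Phi^n\underline Y_0)$ is a function of finitely many $Z_t$. It is therefore discrete, and its characteristic function is almost periodic. So for each $l\in\bN$ the set of $s>0$ with $|1-\bE e^{isT}|<1/l$ has positive lower density. By Wiener's theorem, the set of $s>0$ with $\max_{1\le j\le l}|\bE e^{ijs\zeta\cdot\underline Y_n}|\ge1/l$ has density zero. Choose $s_l$ in the first set and outside the second. Then $e^{is_l\zeta\cdot\underline Y_n}$ is asymptotically uniform on the circle, and its difference from $e^{is_l\zeta\cdot\Phi^n\underline Y_0}$ tends to $0$ in probability. Lemma~\ref{quarter} gives $\alpha(\sigma(\underline Y_0),\sigma(\underline Y_n))=1/4$ for every $n$, which implies the claim.
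\end{proof}

Equations with complex coefficients and complex noise are covered as well, by identifying $\mathbb C^m$ with $\bR^{2m}$.

\end{document}
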